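\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bfa}{\boldsymbol{a}}
\newcommand{\bfb}{\boldsymbol{b}}
\newcommand{\bfc}{\boldsymbol{c}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}

\title{The Monotonicity of the Condorcet Paradox in Even Electorates}
\author{Claude}
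\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P(k,n)$ be the probability that some alternative is not beaten by a majority when $n$ voters rank $k$ alternatives independently and uniformly at random. Kelly conjectured in 1974 that $P(k,n)$ drops when one alternative is added, and also when two voters are added. Kim and Shin recently proved this for odd $n$. We treat even $n$, where ties allow several unbeaten alternatives, and prove both conjectures for all but finitely many pairs $(k,n)$.

First, we show that one more alternative removes a fraction $\big(\frac{n-2}{n+2}+o(1)\big)/k$ of the probability as $k\to\infty$, uniformly over even $n\ge4$.

Second, we show that two more voters remove a fraction at least of order $n^{-3/2}$ as soon as one of $k$ and $n$ is large. For fixed $k$ we find the exact asymptotics. The proofs treat alternatives as dice and study the randomness that survives conditioning on their strengths or on a tied election.
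\end{abstract}

\section{Introduction}

When alternatives are compared two at a time by majority vote, each of them may lose to some other one. This is the Condorcet paradox. Tables of its probability have been compiled since the 1960s, and they suggest that it becomes more frequent as the election grows. The question behind this paper is whether that happens at every step: Does one more alternative, or one more pair of voters, always make the paradox more likely? The answer is now known for an odd number of voters. We study an even number, stating the main result first and then discussing the two kinds of step in turn.

\subsection{Kelly's conjectures: Even electorates}

We work in the \emph{impartial culture} model, in which $n$ voters choose independent, uniformly random rankings of $k$ alternatives. An alternative \emph{beats} another if more than $n/2$ voters prefer it, and the two are \emph{tied} if exactly $n/2$ do. A \emph{winner} (often called a weak Condorcet winner) is an alternative that is not beaten. Let $P(k,n)$ be the probability that a winner exists.

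Ties make $P(k,n)$ oscillate with the parity of $n$, so voters should be added in pairs. Kelly~\cite{Kel74} made two conjectures, which we state as in~\cite{FGM79}. For $k\ge3$,
\begin{align}
P(k,n)&>P(k+1,n) &&\text{if $n=3$ or $n\ge5$,}\label{K1}\\
P(k,n)&>P(k,n+2) &&\text{if $n=1$ or $n\ge3$.}\label{K2}
\end{align}
Fishburn, Gehrlein and Maskin~\cite{FGM79} proved \eqref{K1} for $n=3$, and for $k=3$ with $n$ odd. They proved \eqref{K2} for $k\in\{3,4\}$ with $n$ odd, and for $k=3$ with $n$ even and large. Krishnamoorthy and Raghavachari~\cite{KR05} showed that $\lim_{n\to\infty}P(k,n)$ decreases in $k$. In October 2026, Kim and Shin~\cite{KS26} established both conjectures for all odd $n$, and noted that their approach is restricted to that case. For even $n$ we know of no results beyond those just listed, all of which concern a fixed $k$ and $n\to\infty$.

The two parities differ in a basic way. For odd $n$ the winner is unique, so $P(k,n)$ equals the expected number of winners, which is an explicit integral. For even $n$ there can be many winners, and their expected number is not even decreasing in $k$: it is $1$ for one alternative and more than $1$ for two. Our main result is the following.

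\begin{theorem}\label{thm:main}
There is an absolute constant $M$ such that
\[
P(k,n)>P(k+1,n)\qquad\text{and}\qquad P(k,n)>P(k,n+2)
\]
for all $k\ge3$ and all even $n\ge4$ with $\max(k,n)\ge M$.
\end{theorem}

Together with~\cite{KS26}, this shows that Kelly's conjectures have at most finitely many exceptions. They hold for every number of alternatives once $n\ge M$, and for every number of voters in their range once $k\ge M$. The theorem falls short of the full conjectures: we have not computed $M$, and we do not decide the cases with $n$ even and $k,n<M$.

\subsection{Adding an alternative: A uniform rate}

For a fixed odd $n$, the asymptotics of $P(k,n)$ as $k\to\infty$ were found by May~\cite{May71} for three voters and by Sauermann~\cite{Sau22} in general. To prove Theorem~\ref{thm:main} we need to estimate the difference of consecutive values, with an error that does not depend on $n$.

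\begin{theorem}\label{thm:alt}
The following statements hold.
\begin{enumerate}
\item As $k\to\infty$, uniformly over even $n\ge4$,
\[
P(k,n)-P(k+1,n)=\Big(\frac{n-2}{n+2}+o(1)\Big)\frac{P(k,n)}{k}\,.
\]
\item For fixed $k\ge2$, the difference $P(k,n)-P(k+1,n)$ has a positive limit as $n\to\infty$ through even values.
\end{enumerate}
\end{theorem}

The second part is essentially the result of~\cite{KR05}, and we include a short proof for completeness. For the first part we represent an alternative by a vector of $n$ uniform scores, as in \cite{Sau22,KS26}, and think of this vector as an $n$-sided die. Its \emph{strength} is the probability that a fresh die does not beat it. We analyze the distribution of the strength by an integration by parts, and show that multiple winners are rare when $k$ is large.

\subsection{Adding two voters: Dice and close elections}

The second conjecture is more delicate. For fixed $k$, two additional voters change the set of winners with probability of order $n^{-1/2}$, and nearly all of this effect cancels.

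\begin{theorem}\label{thm:vot}
The following statements hold.
\begin{enumerate}
\item There are absolute constants $\gamma>0$ and $k_0$ such that, for $k\ge k_0$ and even $n\ge4$,
\[
P(k,n)-P(k,n+2)\ge\gamma\, n^{-3/2}P(k,n)\,.
\]
\item For fixed $k\ge3$, as $n\to\infty$ through even values,
\[
P(k,n)-P(k,n+2)=\bigg(\binom k2\frac{\rho_k}{\sqrt{2\pi}}+o(1)\bigg)n^{-3/2}\,.
\]
Here $\rho_k>0$ is the limiting probability, conditioned on a tie between two given alternatives, that exactly one of them beats all the remaining $k-2$.
\end{enumerate}
\end{theorem}

For comparison, Caizergues, Durand, Noy, de Panafieu and Ravelomanana~\cite{CDNPR25} expand, for fixed $k$, the probability that one given alternative wins. We need the union of these events, to precision $n^{-3/2}$, for $k$ of any size.

The guiding idea comes from the work of H\k{a}z{\l}a, Mossel, Ross and Zheng on intransitive dice and close elections~\cite{HMRZ20}: condition on the quantity that normally decides a comparison, and analyze the randomness that is left. For dice with prescribed face-sums, they obtain anti-concentration by grouping faces into pairs and resampling within each pair. For elections conditioned on being nearly tied, they apply a local limit theorem to the margins.

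Our dice are compared face by face, unlike theirs, but both devices apply. Two winners must be strong, and they must be tied. Strength is a symmetric function of the faces, so we can fix it and still shuffle within pairs of faces. This shows that each tie costs a factor of order $n^{-1/2}$ even for exceptionally strong dice. Conditioned on a tie, two new voters then act as a symmetric perturbation, which gains another factor of order $n^{-1}$. For fixed $k$, the local limit theorem shows that the leading term of the decrease comes from elections with exactly one tie.

The other ingredient is an inequality with no exceptional cases. Let $\lambda(k,n)$ be the expected number of winners.

\begin{theorem}\label{thm:mean}
For all $k\ge2$ and all even $n\ge2$,
\[
\lambda(k,n)-\lambda(k,n+2)\ \ge\ \frac{\lambda(k,n+2)-P(k,n+1)}{n+1}\ >\ 0\,.
\]
\end{theorem}

Its proof adapts Section~4 of~\cite{KS26}. The log-odds derivatives, the binomial expansion and the test function that we use are all taken from there. The change of parity produces an additional term, which gives the quantitative gap.

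\paragraph{Organization of the paper}
Section~\ref{sec:many} reduces the first parts of Theorems~\ref{thm:alt} and~\ref{thm:vot} to four propositions. Two of them are proved in Section~\ref{sec:one}, along with Theorem~\ref{thm:mean}, and the other two in Section~\ref{sec:ties}. Section~\ref{sec:close} proves the second parts and concludes the proof of Theorem~\ref{thm:main}.

\section{Monotonicity for many alternatives}\label{sec:many}

\subsection{Notation}

From now on $n=2r$ is even. In Sections~\ref{sec:many}--\ref{sec:ties} the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and $e^{-\Omega(n)}$ denotes a nonnegative quantity that is at most $Ce^{-n/C}$ for an absolute constant $C$.

Each alternative is a die whose faces are independent and uniform in $(0,1)$. Voter $i$ prefers the die with the larger $i$th face. This generates the impartial culture.

Comparing a fixed die $x\in(0,1)^m$ with a fresh one gives independent votes $X_1,\dots,X_m\in\{0,1\}$ in favor of $x$, with means $x_1,\dots,x_m$. We write $\Pr_x$ for their law and put
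\[
S:=X_1+\dots+X_m\,,\qquad p_j:=\Pr_x[S=j]\,.
\]
An integral without limits is taken over $x\in(0,1)^m$. Unless stated otherwise $m=n$, and
\[
q=q(x):=\Pr_x[S<r]
\]
is the probability that a fresh die beats $x$. The function $q$ is symmetric in the faces. A given alternative out of $k$ is a winner with probability
\[
u_k:=\int(1-q)^{k-1}\,,\qquad\text{so that}\qquad\lambda(k,n)=ku_k\,.
\]
We measure the decay of $u_k$ by
\begin{equation}\label{eq:alpha}
\alpha_k:=\frac{k(u_k-u_{k+1})}{u_{k+1}}=\frac{k}{u_{k+1}}\int q(1-q)^{k-1}>0\,.
\end{equation}
Finally, $W$ is the number of winners and $\lambda_j(k,n):=\E\binom Wj$. When arguments are omitted they are $(k,n)$.

\subsection{Reduction to four propositions}

\begin{proposition}\label{prop:slope}
We have $\alpha_k\le2$ for all $k\ge1$. As $k\to\infty$, uniformly over even $n\ge4$,
\[
\alpha_k=\frac{2n}{n+2}+o(1)\,.
\]
\end{proposition}

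The first assertion says that $k(k+1)u_k$ is nondecreasing. Since $u_1=1$, it implies
\begin{equation}\label{eq:doubling}
u_\ell\le(k/\ell)^2u_k\quad\text{for }1\le\ell\le k\,,\qquad\qquad\lambda\ge1/k\,.
\end{equation}
By the second assertion there is an absolute $k_1$ such that $\alpha_k\ge5/4$ for $k\ge k_1$ and even $n\ge4$. We have $\lambda(k+1,n)/\lambda(k,n)=(k+1)/(k+\alpha_k)$ and $\lambda(k_1,n)\le k_1$. Hence, for even $n\ge4$,
\begin{equation}\label{eq:decay}
\lambda(k,n)\text{ decreases in $k$ for }k\ge k_1\,,\qquad\qquad\lambda=O(k^{-1/4})\,.
\end{equation}

\begin{proposition}\label{prop:gap}
For $k\ge\max(k_1,2)$ and even $n\ge4$,
\[
\lambda(k,n)-\lambda(k,n+2)\ge\Omega(n^{-3/2}\lambda)\,.
\]
\end{proposition}

\begin{proposition}\label{prop:ties}
For $k\ge3$ we have $\lambda_2=O(\lambda^2)$, and also
\[
\lambda_2\le O(n^{-1/2}\lambda^2)+k^2e^{-\Omega(n)}\,,\qquad
\lambda_3\le O(n^{-3/2}\lambda^3)+k^3e^{-\Omega(n)}\,.
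\]
\end{proposition}

\begin{proposition}\label{prop:smooth}
For $k\ge6$,
\[
\lambda_2(k,n)-\lambda_2(k,n+2)\le O(k^{1/8}n^{-3/2}\lambda^2)+k^3e^{-\Omega(n)}\,.
\]
\end{proposition}

We will combine these with the Bonferroni inequalities
\begin{equation}\label{eq:bonf}
\lambda-\lambda_2\le P(k,n)\le\min(\lambda,\ \lambda-\lambda_2+\lambda_3)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alt}(1) assuming the propositions]
Take $k$ dice with $W$ winners and add a new die $\bfb$. Let $Y$ be the number of old winners that $\bfb$ beats, and let $\mathcal A$ be the event that $\bfb$ is unbeaten. The enlarged election has a winner if and only if $Y<W$ or $\mathcal A$ holds. Therefore
\begin{equation}\label{eq:lossgain}
P(k,n)-P(k+1,n)=\Pr[Y=W\ge1]-\Pr[\mathcal A,\ Y=W]\,.
\end{equation}
The last probability differs from $\Pr[\mathcal A]=u_{k+1}$ by at most
\[
\E\big[\one_{\mathcal A}(W-Y)\big]=\frac{2}{k+1}\lambda_2(k+1,n)=O(\lambda^2/k)\,.
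\]
The first probability differs from $\E Y=\alpha_ku_{k+1}$ by at most $\E[Y(W-1)]$. This is the expected number of ordered pairs $(\bfa,\bfa')$ of distinct old winners such that $\bfb$ beats $\bfa$. Let $\ell:=\lfloor k/2\rfloor$, and assign to $\bfa$ and $\bfa'$ disjoint sets of $\ell-1$ rivals among the other old dice. If we only require each of them to be unbeaten by its own rivals, the conditions on $\bfa$ and on $\bfa'$ become independent. By \eqref{eq:alpha} and \eqref{eq:doubling},
\[
\E[Y(W-1)]\le k^2u_\ell\int q(1-q)^{\ell-1}\le\frac{2k^2}{\ell}u_\ell^2=O(\lambda^2/k)\,.
\]
Since $u_{k+1}=\lambda/(k+\alpha_k)$, equation \eqref{eq:lossgain} becomes
\[
P(k,n)-P(k+1,n)=\frac{\alpha_k-1}{k+\alpha_k}\,\lambda+O(\lambda^2/k)\,.
\]
Moreover $P(k,n)=\lambda+O(\lambda^2)$ by \eqref{eq:bonf}. The result follows from Proposition~\ref{prop:slope} and \eqref{eq:decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vot}(1) assuming the propositions]
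Let a prime indicate the arguments $(k,n+2)$. By \eqref{eq:bonf},
\[
P(k,n)-P(k,n+2)\ge\lambda-\lambda'-\min(\lambda_2,\ \lambda_2-\lambda_2'+\lambda_3')\,.
\]
We claim that the minimum is at most $O(k^{-1/8}n^{-3/2}\lambda)$. If $k\ge n^{12}$, this follows from $\lambda_2=O(\lambda^2)=O(k^{-1/4}\lambda)$. If $k<n^{12}$, then Propositions~\ref{prop:ties} and~\ref{prop:smooth}, together with $\lambda'\le\lambda=O(k^{-1/4})$, give
\[
\lambda_2-\lambda_2'+\lambda_3'\le O(k^{-1/8}n^{-3/2}\lambda)+k^3e^{-\Omega(n)}\,.
\]
The last term is absorbed by the previous one, because $\lambda\ge1/k$ and $k<n^{12}$. This proves the claim. For large $k$, Proposition~\ref{prop:gap} now gives $P(k,n)-P(k,n+2)\ge\Omega(n^{-3/2}\lambda)$, and $\lambda\ge P(k,n)$.
\end{proof}

\section{Many alternatives: The strength of one die}\label{sec:one}

\subsection{Preparation}

In this section $m$ is $2r$ or $2r+1$. We use the standard fact that the distribution of a sum of independent Bernoulli variables is log-concave. Consequently, so are the sequences $\Pr_x[S\le j]$ and $\Pr_x[S\ge j]$.

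As in~\cite{KS26}, we differentiate with respect to log-odds. Let $D_i:=x_i(1-x_i)\,\partial/\partial x_i$ and $D:=\sum_iD_i$. For every event $\mathcal A$ determined by the votes,
\begin{equation}\label{eq:russo}
D_i\Pr_x[\mathcal A]=\E_x\big[(X_i-x_i)\one_{\mathcal A}\big]\,.
\end{equation}
If $F_1,\dots,F_m$ are smooth on the open cube and each $F_i$ and $D_iF_i$ is bounded, then
\begin{equation}\label{eq:ibp}
\int\sum_{i=1}^m\big(D_iF_i+(1-2x_i)F_i\big)=0\,,
\end{equation}
since the $i$th summand is the derivative of $x_i(1-x_i)F_i$ in $x_i$. By \eqref{eq:russo}, $|D_i\log\Pr_x[\mathcal A]|\le1$ for nonempty $\mathcal A$. So $D_i\log F$ is bounded whenever $F$ is built from such probabilities and positive constants by addition, multiplication and division. We apply \eqref{eq:ibp} only to bounded functions of this kind and to their differences.

Define
\[
\pi_i:=\Pr_x[X_i=1\mid S=r]\,,\qquad
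\kappa_i:=\frac{\pi_i(1-x_i)}{(1-\pi_i)x_i}=\frac{\Pr_x[S-X_i=r-1]}{\Pr_x[S-X_i=r]}\,.
\]

\begin{lemma}\label{lem:calc}
The following statements hold.
\begin{enumerate}
\item $\sum_i\pi_i=r$, \ $D_ip_r=(\pi_i-x_i)p_r$, \ $D_i\pi_i=\pi_i(1-\pi_i)$ \ and \ $D\pi_i=0$.
\item $D_i\Pr_x[S>r]=x_i(1-\pi_i)p_r$ \ and \ $D_i\Pr_x[S\ge r]=(1-x_i)\pi_ip_r$.
\item If $x_i\ge x_j$, then $\kappa_i\ge\kappa_j$ and $\pi_i\ge\pi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two identities are immediate from the definition and \eqref{eq:russo}. The quotient rule gives $D_j\pi_i=\Cov_x[X_i,X_j\mid S=r]$, which yields the rest of (1). For (2), the partial derivatives of the two probabilities in $x_i$ are $\Pr_x[S-X_i=r]$ and $\Pr_x[S-X_i=r-1]$.

For (3), let $i\ne j$ and $t_\ell:=\Pr_x[S-X_i-X_j=\ell]$. Then $\kappa_i=\psi(x_j)$ and $\kappa_j=\psi(x_i)$, where
\[
\psi(z):=\frac{(1-z)t_{r-1}+zt_{r-2}}{(1-z)t_r+zt_{r-1}}\,.
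\]
The derivative of $\psi$ has the sign of $t_{r-2}t_r-t_{r-1}^2\le0$, so $\kappa_i\ge\kappa_j$. The odds of $\pi_i$ are $\kappa_i$ times the odds of $x_i$, so $\pi_i\ge\pi_j$ as well.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}}

Take $m=n+1$ and let $w:=\Pr_x[S>r]$. If voter $i$ is deleted, then $x$ is not beaten by a fresh die with probability $w+(1-\pi_i)p_r$. If instead a face $v$ is appended, this probability is $w+vp_r$. Hence $P(k,n+1)=k\int w^{k-1}$ and, for every $i$,
\[
\lambda(k,n)=k\int\big(w+(1-\pi_i)p_r\big)^{k-1}\,,\qquad
\lambda(k,n+2)=k\int\!\!\int_0^1(w+vp_r)^{k-1}\,dv\,.
\]
In particular $\lambda(k,n+2)>P(k,n+1)$. The other inequality is equivalent to
\[
m\lambda(k,n)+P(k,n+1)\ge(m+1)\lambda(k,n+2)\,.
\]
Expand both sides by the binomial theorem. The terms with $w^{k-1}$ agree. So it suffices to show, for $1\le j\le k-1$ and $F:=w^{k-1-j}p_r^j$, that
\begin{equation}\label{eq:term}
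\int F\sum_{i=1}^m\Big((1-\pi_i)^j-\frac1{j+1}\Big)\ge\frac1{j+1}\int F\,.
\end{equation}

Let $h(z):=\frac1{j+1}\sum_{\ell=0}^{j-1}(1-z)^\ell$. On $[0,1]$ this function is nonincreasing and at least $1/(j+1)$, and
\[
z(1-z)h'(z)+(1-2z)h(z)=(1-z)^j-\frac1{j+1}\,.
\]
Put $h_i:=h(\pi_i)$, $\omega_i:=x_i(1-\pi_i)$ and $\eta:=\sum_i\omega_ih_i/\sum_i\omega_i$. By Lemma~\ref{lem:calc}(2), $\sum_i(h_i-\eta)D_iw=0$. We apply \eqref{eq:ibp} with $F_i=(h_i-\eta)F$. Writing $1-2x_i=(1-2\pi_i)+2(\pi_i-x_i)$ and using $\sum_i(1-2\pi_i)=m-2r=1$, we find that the left side of \eqref{eq:term} equals
\begin{equation}\label{eq:three}
\int F\Big(\eta+D\eta-(j+2)\sum_{i=1}^m(h_i-\eta)(\pi_i-x_i)\Big)\,.
\end{equation}

Order the indices so that $x_i$ increases. By Lemma~\ref{lem:calc}(3), $h_i$ is then nonincreasing and $\kappa_i$ is nondecreasing. We have $Dh_i=0$, $D\omega_i=(1-x_i)\omega_i$ and $\pi_i-x_i=\omega_i(\kappa_i-1)$. Chebyshev's sum inequality with weights $\omega_i$ therefore gives
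\begin{align*}
D\eta&=\frac{\sum_i\omega_i(h_i-\eta)(1-x_i)}{\sum_i\omega_i}\ge0\,,\\
\sum_i(h_i-\eta)(\pi_i-x_i)&=\sum_i\omega_i(h_i-\eta)(\kappa_i-1)\le0\,.
\end{align*}
So \eqref{eq:three} is at least $\int F\eta$. Since $\eta\ge1/(j+1)$, this proves \eqref{eq:term}.\qed

\subsection{Proof of Proposition~\ref{prop:slope}}

Now $m=n$. We first write $\alpha_k$ as an average of an explicit function on the cube, and then estimate it separately for large and for bounded $n$.

\paragraph{An identity}
Let $\mu$ and $\sigma^2$ be the mean and variance of $S$ under $\Pr_x$, and put
\[
d:=\mu-r\,,\qquad\mu_-:=\E_x[S\mid S<r]\le r-1\,,\qquad\mu_+:=\E_x[S\mid S\ge r]\ge r\,.
\]
Let $g:=-Dq$. By \eqref{eq:russo}, $g$ is the covariance of $S$ and $\one[S\ge r]$, so
\begin{equation}\label{eq:g}
g=q(\mu-\mu_-)=(1-q)(\mu_+-\mu)=q(1-q)(\mu_+-\mu_-)\ge q(1-q)\,.
\end{equation}
By Lemma~\ref{lem:calc}, we also have $g=p_r\sum_i(1-x_i)\pi_i$ and
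\[
D\log g=-d-\theta\,,\qquad\text{where}\quad\theta:=\frac{\sum_ix_i(1-x_i)\pi_i}{\sum_i(1-x_i)\pi_i}\in(0,1)\,.
\]
Apply \eqref{eq:ibp} with every $F_i$ equal to $q(1-q)^k/g$, which is bounded by \eqref{eq:g}. Since $\sum_i(1-2x_i)=-2d$, the result is
\begin{equation}\label{eq:virial}
\alpha_ku_{k+1}=k\int q(1-q)^{k-1}=\int(1-q)^k(1+\beta)\,,\qquad
\beta:=\frac{q(d-\theta)}{g}=\frac{d-\theta}{\mu-\mu_-}\,.
\end{equation}
The last denominator is positive and at least $d+1$. Thus $\beta<1$ and $\alpha_k\le2$, and from now on we may use \eqref{eq:doubling}. By \eqref{eq:g}, each of $q\theta/g$ and $-qd/g$ is at most $1/(1-q)$. Hence
\begin{equation}\label{eq:crude}
(1-q)^k(1-\beta)\le3(1-q)^{k-1}\,.
\end{equation}

\paragraph{Large $n$}
Fix $\eps\in(0,1)$. We show that $2-\alpha_k\le9\eps$ when $k$ and $n$ both exceed a constant depending only on $\eps$.

Let $\Phi$ be the standard normal distribution function, let $t_0:=\Phi(-1/\eps)/2$, and fix an integer $L\ge1/(\eps t_0)$. The Berry--Esseen theorem gives $q\ge\Phi(-d/\sigma)-1/\sigma$. Consequently,
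\begin{equation}\label{eq:be}
q\le t_0\quad\Longrightarrow\quad\sigma\le\eps\max(d,L)\,.
\end{equation}

Suppose that $q\le t_0$ and $d\ge L$. By log-concavity, the quantity
\[
\E_x[j-S\mid S\le j]=\sum_{\ell\ge1}\frac{\Pr_x[S\le j-\ell]}{\Pr_x[S\le j]}
\]
is nondecreasing in $j$. At $j=\lceil\mu+\sigma\rceil$ it is at most $4\sigma+2$, because $\E_x|j-S|\le2\sigma+1$ and, by Cantelli's inequality, $\Pr_x[S\le j]\ge1/2$. Comparing with $j=r-1$ gives $\mu-\mu_-\le d+3+4\sigma$. By \eqref{eq:be},
\begin{equation}\label{eq:good}
\beta\ge\frac{d-1}{d+3+4\eps d}\ge1-8\eps\,.
\end{equation}

Assume $k^{-1/2}\le t_0$ and let $\mathcal B:=\{x:d<L,\ q\le k^{-1/2}\}$. We bound its volume $|\mathcal B|$ in two ways. On $\mathcal B$ we have $\sigma\le L$ by \eqref{eq:be}, whereas $\sigma^2=\sum_ix_i(1-x_i)$ has average $n/6$ over the cube. For large $n$, Hoeffding's inequality gives
\begin{equation}\label{eq:B1}
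|\mathcal B|\le e^{-\Omega(n)}\,.
\end{equation}

For the second bound, let $x\in\mathcal B$ and let $\delta$ be the $r$th smallest of the numbers $1-x_i$. Any set of at least $r$ voters contains one with $1-x_i\ge\delta$. Double counting the ways to turn a vote from $1$ to $0$ shows that, for $r\le j\le n$,
\[
(n-j+1)\,p_{j-1}=\E_x\Big[\one[S=j]\sum_iX_i\frac{1-x_i}{x_i}\Big]\ge\delta p_j\,.
\]
It follows that $\Pr_x[S\le r+L]\le2q(n/\delta)^{L+1}$. Since $\mu<r+L$, Markov's inequality shows that the same probability is at least $1/(r+L+1)\ge1/n$, for large $n$. Hence $\delta\le n^2q^{1/(L+1)}$. So at least $r$ faces of $x$ are within $n^2k^{-1/(2L+2)}$ of $1$, and a union bound gives
\begin{equation}\label{eq:B2}
|\mathcal B|\le\big(4n^2k^{-1/(2L+2)}\big)^r\,.
\end{equation}
If $k\ge(2n)^{8L+8}$, then \eqref{eq:B2} is at most $k^{-r/(4L+4)}$. For smaller $k$ we use \eqref{eq:B1}. In both cases $|\mathcal B|\le k^{-3}$, provided $n$ is large in terms of $L$.

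Use \eqref{eq:crude} on $\mathcal B\cup\{q>k^{-1/2}\}$ and \eqref{eq:good} on the rest of the cube. Then \eqref{eq:virial} gives
\[
(2-\alpha_k)u_{k+1}\le8\eps u_{k+1}+3k^{-3}+3(1-k^{-1/2})^{k-1}\,.
\]
Since $u_{k+1}\ge(k+1)^{-2}$, we get $2-\alpha_k\le9\eps$ for large $k$, as claimed.

\paragraph{Fixed $n$}
Here we use the scaling argument of~\cite{Sau22}. Let $H$ be the elementary symmetric polynomial of degree $r+1$ in $n$ variables. For $n\ge4$ its degree is less than the number of variables. By \cite[Lemma~3]{Sau22}, this implies that
\[
I(t):=\int_{(0,\infty)^n}e^{-tH(z)}\,dz
\]
is finite at $t=1$. By homogeneity, $I(t)=t^{-n/(r+1)}I(1)$ for all $t>0$.

Substitute $x_i=1-k^{-1/(r+1)}z_i$. Since $q$ is the probability of at least $r+1$ votes against $x$, we have $kq\ge2^{-n}H(z)$, and $kq\to H(z)$ for every fixed $z$. For $k\ge2$, both $(1-q)^k$ and $kq(1-q)^{k-1}$ are at most $4e^{-kq/4}$. Dominated convergence in \eqref{eq:alpha} gives
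\[
\lim_{k\to\infty}\alpha_k=-\frac{I'(1)}{I(1)}=\frac{n}{r+1}=\frac{2n}{n+2}\,.
\]
For each $\eps$, the estimate for large $n$ leaves out only finitely many values of $n$. Since $2n/(n+2)\to2$, the convergence is uniform.\qed

\subsection{Proof of Proposition~\ref{prop:gap}}

We first show that a winner is often tied with some rival. For any even $n$, we claim that
\begin{equation}\label{eq:sometie}
\Pr[\bfa\text{ is a winner and is tied with some die}]\ge\frac{u_k-u_{2k-1}}{4\sqrt n}\,.
\end{equation}
By log-concavity, $p_j/\Pr_x[S<j]$ is nonincreasing and $p_j/\Pr_x[S\ge j]$ is nondecreasing. So $p_j\le p_r/q$ for $j\ge r$, and $p_j\le p_r/(1-q)$ for $j\le r$. By Chebyshev's inequality $\Pr_x[|S-\mu|<\sqrt n]\ge3/4$, so some $p_j$ is at least $\eps:=1/(4\sqrt n)$. Hence $p_r\ge\eps q(1-q)$. By convexity,
\[
(1-q-p_r)^{k-1}\le(1-q)^{k-1}(1-\eps q)^{k-1}\le(1-\eps)(1-q)^{k-1}+\eps(1-q)^{2k-2}\,.
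\]
The left side of \eqref{eq:sometie} is $\int\big((1-q)^{k-1}-(1-q-p_r)^{k-1}\big)$, so the claim follows. For $k\ge\max(k_1,2)$ and $n\ge4$, \eqref{eq:decay} gives $u_{2k-1}\le\frac{k}{2k-1}u_k\le\frac23u_k$.

Now take $n+2$ voters and delete a uniformly random one. An alternative that is a winner after the deletion was a winner before it. A winner that was tied with some rival is beaten after the deletion with probability at least $1/2$. Applying \eqref{eq:sometie} with $n+2$ voters, we obtain
\[
\lambda(k,n+2)-P(k,n+1)\ge\frac{\lambda(k,n+2)}{24\sqrt{n+2}}\,.
\]
Theorem~\ref{thm:mean} then gives $\lambda(k,n)\ge\big(1+\frac1{24}(n+2)^{-3/2}\big)\lambda(k,n+2)$, which implies the proposition.\qed

\section{Many alternatives: Ties between strong dice}\label{sec:ties}

\subsection{Proof of Proposition~\ref{prop:ties}}

Let $j\in\{2,3\}$ and $\ell:=\lfloor k/j\rfloor$. Consider $j$ of the dice, $\bfa^{(1)},\dots,\bfa^{(j)}$, and let $\mathcal T$ be the event that they are pairwise tied. If they are all winners, then $\mathcal T$ holds. Assigning to them disjoint sets of $\ell-1$ rivals, we get
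\begin{equation}\label{eq:split}
\lambda_j\le k^j\,\E[\one_{\mathcal T}\,U]\,,\qquad\text{where}\quad U:=\prod_{s=1}^j\big(1-q(\bfa^{(s)})\big)^{\ell-1}\,.
\end{equation}
By \eqref{eq:doubling}, $k^j\E U=(ku_\ell)^j=O(\lambda^j)$. This proves the first assertion.

To gain from $\mathcal T$, we use a version of the pairing argument in \cite[Section~2.1]{HMRZ20}. Group the voters into couples $\{2i-1,2i\}$, and assign $\lfloor r/3\rfloor$ couples to each of the $\binom j2$ pairs of dice, no couple being used twice. List each pair of dice in a fixed order $(\bfa,\bfb)$. Call a couple assigned to this pair \emph{free} if
\[
\min(a_{2i-1},a_{2i})<b_{2i-1}<\max(a_{2i-1},a_{2i})<b_{2i}
\]
and, when $j=3$, both faces of the third die in this couple exceed $\max(a_{2i-1},a_{2i})$. In a free couple, exchanging $a_{2i-1}$ with $a_{2i}$ changes the number of votes for $\bfa$ against $\bfb$ by one. It changes no other vote count among the $j$ dice, and the couple stays free.

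Condition on all faces of the $j$ dice, except for the order of $a_{2i-1}$ and $a_{2i}$ in each free couple. This determines $U$, because $q$ is symmetric. The hidden orders are independent fair coins. So the $\binom j2$ vote counts are conditionally independent, and each is a shift of $\Bin(L,1/2)$, where $L$ is the number of free couples of the corresponding pair.

Assigned couples are free independently, with a positive absolute probability. Hence every such $L$ is $\Omega(n)$, except with probability $e^{-\Omega(n)}$. Outside this exceptional event, $\mathcal T$ has conditional probability $O(n^{-j(j-1)/4})$. Since $U\le1$,
\[
\E[\one_{\mathcal T}\,U]\le O(n^{-j(j-1)/4})\,\E U+e^{-\Omega(n)}\,.
\]
Substituting into \eqref{eq:split} finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:smooth}}

We need a bound on second differences of binomial probabilities that improves for rare events. Its proof is at the end of the section.

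\begin{lemma}\label{lem:binom}
Let $B=(B_1,B_2)$ have independent coordinates $B_s\sim\Bin(L_s,1/2)$, where $L_1,L_2\ge L\ge1$. For every $A\subseteq\Z^2$ and $v\in\{-1,0,1\}^2$,
\[
\Pr[B+v\in A]+\Pr[B-v\in A]-2\Pr[B\in A]\le O(1/L)\,\Pr[B\in A]^{7/8}+e^{-\Omega(L)}\,.
\]
\end{lemma}

\paragraph{Conditioning on a tie}
Two dice $\bfa,\bfb$ are tied with probability $\tau_n:=2^{-n}\binom nr$, and $\tau_{n+2}=\frac{n+1}{n+2}\tau_n$. Given a tie, by symmetry among voters we may assume that odd-numbered voters prefer $\bfa$ and even-numbered voters prefer $\bfb$. Let $\E^*$ refer to this law. Under it the pairs $(a_i,b_i)$, $i\le n+2$, are independent, and each is uniform on the appropriate triangle.

Let $Q_n$ be the probability, given $\bfa$ and $\bfb$, that a fresh die $\bfc$ beats neither of them among the first $n$ voters. Define $Q_{n+2}$ in the same way. Then
\begin{equation}\label{eq:l2}
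\lambda_2(k,n)=\binom k2\tau_n\,\E^*Q_n^{k-2}\,,
\end{equation}
and likewise for $n+2$. Put
\[
\Delta:=Q_n-\E^*\big[Q_{n+2}\bigm|(a_i,b_i)_{i\le n}\big]\,.
\]
By convexity, $Q_n^{k-2}-Q_{n+2}^{k-2}\le(k-2)Q_n^{k-3}(Q_n-Q_{n+2})$. Hence
\begin{equation}\label{eq:l2diff}
\lambda_2(k,n)-\lambda_2(k,n+2)\le\frac{\lambda_2(k,n)}{n+2}+(k-2)\binom k2\tau_{n+2}\,\E^*\big[Q_n^{k-3}\Delta\big]\,.
\end{equation}

\paragraph{Estimating $\Delta$}
Let $Z\in\Z^2$ record how many of the first $n$ voters prefer $\bfa$ to $\bfc$ and $\bfb$ to $\bfc$, with $(r,r)$ subtracted. Let $\xi$ record the same for the last two voters, with $(1,1)$ subtracted. Then $\xi\in\{-1,0,1\}^2$ is independent of the first $n$ voters. Reversing the rankings of the last two voters and exchanging these voters preserves our conditioning and negates $\xi$. So $\xi$ is symmetric.

Let $A$ be the set of points of $\Z^2$ with a negative coordinate. With probabilities conditioned on $(a_i,b_i)_{i\le n}$, we have $\Pr[Z\in A]=1-Q_n$ and
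\[
2\Delta=\Pr[Z+\xi\in A]+\Pr[Z-\xi\in A]-2\Pr[Z\in A]\,.
\]

We now extract fair coins from $Z$, a standard device in local limit theory (see~\cite{McD79}). Call an odd-numbered voter $i\le n$ \emph{spread} if each of $b_i$, $a_i-b_i$ and $1-a_i$ is at least $1/4$. A spread voter is of \emph{type 1} if $i\equiv1\pmod4$ and $|c_i-a_i|<1/4$, and of \emph{type 2} if $i\equiv3\pmod4$ and $|c_i-b_i|<1/4$. Let $L_s$ be the number of voters of type $s$.

Condition further on which voters have a type, and on the faces $c_i$ of all other voters $i\le n$. A voter of type 1 then tosses a fair coin between $\bfa$ and $\bfc$, and surely prefers $\bfc$ to $\bfb$. A voter of type 2 tosses a fair coin between $\bfb$ and $\bfc$, and surely prefers $\bfa$ to $\bfc$. So $Z$ is a shift of the vector $B$ from Lemma~\ref{lem:binom}.

Before any faces are revealed, odd-numbered voters have a type independently, each with probability $1/32$. Thus $L_1,L_2\ge n/200$ except with probability $e^{-\Omega(n)}$. Apply Lemma~\ref{lem:binom} for each value of $\xi$, and average using the concavity of $t\mapsto t^{7/8}$. This gives
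\begin{equation}\label{eq:Delta}
\Delta\le O(1/n)(1-Q_n)^{7/8}+R\,,\qquad\text{where }R\ge0\text{ and }\E^*R=e^{-\Omega(n)}\,.
\end{equation}

\paragraph{Conclusion}
Let $\ell:=\lfloor k/2\rfloor$. For $t\in[0,1]$ we have $t^{k-3}(1-t)^{7/8}\le O(k^{-7/8})\,t^{\ell-2}$. Insert \eqref{eq:Delta} into \eqref{eq:l2diff}, and use \eqref{eq:l2} with $\ell$ in place of $k$:
\[
\lambda_2(k,n)-\lambda_2(k,n+2)\le\frac{\lambda_2(k,n)}{n+2}+O\Big(\frac{k^{1/8}}{n}\Big)\lambda_2(\ell,n)+k^3e^{-\Omega(n)}\,.
\]
By \eqref{eq:doubling}, $\lambda(\ell,n)=O(\lambda)$. The result now follows from Proposition~\ref{prop:ties}.\qed

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
Let $f$ be the probability mass function of $B$. The left side equals
\[
\sum_{y\in A}\big(f(y-v)+f(y+v)-2f(y)\big)\,.
\]
Put $z_s=z_s(y):=y_s/L_s-1/2$. By Hoeffding's inequality, the points with $\max_s|z_s|>1/4$ contribute at most $e^{-\Omega(L)}$. At the other points, the ratios of consecutive binomial probabilities are
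\[
\frac{L_s-y_s}{y_s+1}=1-4z_s+O(z_s^2+1/L)\,,\qquad\frac{y_s}{L_s-y_s+1}=1+4z_s+O(z_s^2+1/L)\,.
\]
So $f(y\pm v)/f(y)=1\mp4\langle v,z\rangle+O(|z|^2+1/L)$, and the linear terms cancel. These points therefore contribute $O\big(\E[\one[B\in A](|z(B)|^2+1/L)]\big)$. Since $\E|z(B)|^{16}=O(L^{-8})$, H\"older's inequality completes the proof.
\end{proof}

\section{Monotonicity for many voters: Close elections}\label{sec:close}

In this section $k$ is fixed, and implied constants may depend on it.

\subsection{Local expansion}

Let $K:=\binom k2$, and orient each pair of alternatives arbitrarily. Let $T_r\in\Z^K$ record, for each oriented pair, the number of voters who prefer its first member, minus $r$. Grouping the voters in twos writes $T_r$ as a sum of $r$ independent, identically distributed steps, which are bounded and symmetric.

As observed in \cite[Section~4.2]{HMRZ20}, a step can equal zero or any standard basis vector. For zero, take a ranking and its reverse. For a basis vector, take a ranking in which the relevant pair is adjacent, and reverse everything except that pair. So the minimal lattice of the walk is $\Z^K$, and the covariance matrix of a step is nonsingular. Let $G$ be a centered Gaussian vector with this covariance, and let $\varphi>0$ be its density.

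Put $\delta:=r^{-1/2}$. The local Edgeworth expansion for lattice vectors \cite[Theorem~22.1]{BR10}, used with five moments, states that
\begin{equation}\label{eq:edge}
\sum_{s\in\Z^K}\Big|\Pr[T_r=s]-\delta^K\Big(\varphi+\sum_{j=1}^3\delta^j\varphi_j\Big)(\delta s)\Big|=o(\delta^3)\,,
\end{equation}
where each $\varphi_j$ is $\varphi$ times a polynomial that does not depend on $r$. The function $\varphi_1$ is linear in the third cumulants of a step, so it vanishes by symmetry.

For a pattern $y\in\{-1,0,1\}^K$ of pairwise results, let $f(y):=1$ if it has a winner and $f(y):=0$ otherwise. We identify each pair of alternatives with its basis vector $e$.

\begin{lemma}\label{lem:expansion}
There are constants $A_0,\dots,A_3$ depending on $k$ such that
\[
P(k,2r)=A_0+A_1\delta+A_2\delta^2+A_3\delta^3+o(\delta^3)\,.
\]
Here $A_0=\E f(\sgn G)$ and
\begin{equation}\label{eq:A1}
A_1=\sum_e\int_{\{t_e=0\}}\Big(f(\sgn t)-\frac{f(\sgn t+e)+f(\sgn t-e)}2\Big)\varphi(t)\,dt\,.
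\end{equation}
\end{lemma}

\begin{proof}
For a Schwartz function $g$ on $\R$, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:em}
\delta\sum_{s\ge1}g(\pm\delta s)=\int_0^\infty g(\pm t)\,dt-\frac\delta2g(0)\mp\frac{\delta^2}{12}g'(0)+O\Big(\delta^4\int_\R|g^{(4)}|\Big)\,.
\end{equation}
Now let $g$ be a Schwartz function on $\R^K$, and consider $\delta^K\sum_{\sgn s=y}g(\delta s)$. A coordinate with $y_e=0$ contributes $\delta$ times evaluation at zero. Apply \eqref{eq:em} to the other coordinates one at a time. The main terms are Schwartz functions of the remaining variables, and the error is $\delta^4$ times a rapidly decreasing function of them. So the sum is a polynomial in $\delta$ up to $O(\delta^4)$.

Since $P(k,2r)=\sum_yf(y)\Pr[\sgn T_r=y]$, the expansion follows from \eqref{eq:edge}. Only $\varphi$ contributes to $A_0$ and $A_1$. Patterns without zeros give $A_0$, and their boundary terms $-\frac\delta2g(0)$ give the negative part of \eqref{eq:A1}. Patterns with exactly one zero give the positive part. All other patterns have probability $O(\delta^2)$.
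\end{proof}

\subsection{Proof of Theorem~\ref{thm:vot}(2)}

Consider the bracket in \eqref{eq:A1} at a pattern whose only tie is between $a$ and $b$. There are three cases.
\begin{itemize}
\item Both $a$ and $b$ beat all the remaining alternatives. Then there is a winner however the tie is broken, and the bracket is $0$.
\item Neither of them does. Then both are already beaten, so breaking the tie has no effect, and the bracket is $0$.
\item Exactly one of them does, say $a$. Then $a$ is the only winner, and no winner is left if the tie is broken in favor of $b$. The bracket is $1/2$.
\end{itemize}

Let $\rho_k$ be the probability of the third case for $\sgn G$ conditioned on $G_e=0$. By the proof of Lemma~\ref{lem:expansion}, this is the limiting probability described in the theorem. It is positive for $k\ge3$, because $\varphi>0$. The variance of $G_e$ is $1/2$, so its density at zero is $1/\sqrt\pi$, and $A_1=K\rho_k/(2\sqrt\pi)$.

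When $r$ increases by one, $\delta$ drops by $(\frac12+o(1))\delta^3$, while $\delta^2$ and $\delta^3$ change by $O(\delta^4)$. Therefore
\[
P(k,n)-P(k,n+2)=\Big(\frac{A_1}2+o(1)\Big)\Big(\frac2n\Big)^{3/2}=\Big(\frac{K\rho_k}{\sqrt{2\pi}}+o(1)\Big)n^{-3/2}\,,
\]
as required.\qed

\subsection{Proofs of Theorems~\ref{thm:alt}(2) and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:alt}(2)]
By Lemma~\ref{lem:expansion}, $P(k,n)\to A_0(k)$. Almost surely $\sgn G$ has no ties, so it has at most one winner. The margins of one alternative against the others have pairwise correlation $1/3$. Up to scaling they are distributed as $N_0/\sqrt2+N_j$, $1\le j<k$, with independent standard normal variables $N_j$. Hence
\[
A_0(k)=\frac{k}{\sqrt\pi}\int_\R\Phi(t)^{k-1}e^{-t^2}\,dt\,.
\]
Integrating by parts and then pairing $t$ with $-t$, we get
\begin{align*}
A_0(k)-A_0(k+1)&=\sqrt2\int_\R\big(\Phi^k(1-\Phi)\big)'\,e^{-t^2/2}\,dt\\
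&=\sqrt2\int_0^\infty\Phi(1-\Phi)\big(\Phi^{k-1}-(1-\Phi)^{k-1}\big)\,te^{-t^2/2}\,dt\,,
\end{align*}
which is positive for $k\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\ge4$ we have $(n-2)/(n+2)\ge1/3$. By the first parts of Theorems~\ref{thm:alt} and~\ref{thm:vot}, there is an absolute $k_2$ such that both inequalities hold for all $k\ge k_2$ and all even $n\ge4$. For each $k$ with $3\le k<k_2$, the second parts give $n_k$ such that both hold for all even $n\ge n_k$. Let $M$ be the maximum of $k_2$ and these finitely many $n_k$.
\end{proof}

\begin{remark}
Each half of the proof relies on multiple winners being unlikely, in Section~\ref{sec:many} because $\lambda$ is small and here because ties are rare. When $k$ and $n$ are both small, neither reason applies. This is why the argument leaves finitely many cases undecided.
\end{remark}

\end{document}
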